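\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
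\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\vSm}{\mathrm{vSm}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\DLambda}{\mathrm{D}(\Lambda)}
\newcommand{\dtau}{\mathrm{d}\tau}
\newcommand{\stau}{\mathrm{s}\tau}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\sNis}{\mathrm{sNis}}
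\newcommand{\setale}{\mathrm{s\acute{e}t}}
\newcommand{\ketale}{\mathrm{k\acute{e}t}}

\begin{document}
\title{Localization and cohomology of boundaries for log motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems in Park's $\A^1$-homotopy theory of log schemes.
We deduce the localization property from the gluing theorem for schemes by a Weil restriction.
We compute the cohomology of boundaries using a projective cone and a Kan extension from vertical log schemes.
The computation applies to fs log schemes that need not be log smooth, with coefficients in any motivic spectrum on the underlying scheme.
\end{abstract}

\maketitle

\section{Introduction}

Binda, Park, and {\O}stv{\ae}r extended motivic homotopy theory to fs log schemes in \cite{logDM} and \cite{logSH}.
The $\A^1$-invariant form of the theory is due to Park \cite{Park}.
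His category $\SH(S)$ is built from dividing Nisnevich sheaves on the log smooth $S$-schemes $Y$.
Before stabilizing, one inverts $\A^1$ and the inclusions $Y^v\to Y$, where $Y^v$ is the locus on which $Y$ is vertical over $S$.

\

The six-functor formalism of \cite{logshriek} and \cite{logsix} rests on two theorems of \cite{Park}: the localization property, and the computation of the cohomology of boundaries.
The second is the harder one.
We know of no proof of it besides the original, and two of its forms are taken as axioms in \cite[Definition 2.1.1]{logshriek}.

\

In this paper we reprove both theorems, starting from the definition of $\SH$.
The results are the following.
\begin{itemize}
\item
Let $i$ be a strict closed immersion with open complement $j$.
Then $i_*$ is fully faithful, and $j_\sharp j^*\to \mathrm{id}\to i_*i^*$ is a cofiber sequence.
See Theorem \ref{loc} and Corollary \ref{gluing}, which include the unstable and effective versions.
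\item
For an fs log scheme $X$, consider $j'\colon X-\partial X\to X$ and $f\colon X\to \ul{X}$, and put $j:=fj'$.
Then $j_\sharp\simeq f_*j'_\sharp$.
More precisely, for $\cF\in\SH(X-\partial X)$ and $Y$ log smooth over $X$, we have
\[
\hom_{\SH(X)}(M(Y),j'_\sharp\cF)
\simeq
\hom_{\SH(\ul{Y^v})}(\unit,(j_\sharp\cF)|_{\ul{Y^v}}).
\]
This is Theorem \ref{main}.
The main computation \cite[Theorem 4.3.5]{Park} is a special case with $X=\A_{\N}\times B$.
\item
For $X$ log smooth over a scheme $B$ and $\E\in\SH(B)$, there is consequently a long exact sequence
\[
\cdots\to\E^{p,q}(\ul{X})\to\E^{p,q}(X-\partial X)\oplus\E^{p,q}(\ul{\partial X})\to\E^{p,q}(\partial X)\to\cdots.
\]
\end{itemize}
We also treat $\DA$ and the strict \'etale and Kummer \'etale topologies, in all the cases for which these theorems are stated in \cite{Park}.
The agreement with the Morel--Voevodsky category for trivial log structures is obtained along the way.

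\

Our argument differs from the original in three places.
First, \cite[\S 3]{Park} adapts the proof of Morel--Voevodsky to log schemes.
We apply their theorem as it stands, because the sections of a log smooth morphism form a smooth scheme.
Second, the key comparison in \cite[\S 4.1]{Park} passes through toric resolution, Alexander duality, two inductions on the rank, and a calculus of fractions for star subdivisions.
We use a functor that is invariant under dividing covers by the projection formula, and one projective cone shows that it inverts $Y^v\to Y$.
Third, \cite[\S 4.2]{Park} constructs three localization functors explicitly, one of them under a compactness hypothesis.
We take a single right Kan extension.
The substantial motivic inputs are two theorems about schemes: the gluing theorem and the proper projection formula.

\

Several ideas come from \cite{Park}.
We keep the plan of computing on underlying schemes and then checking that the answer is local.
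Our Kan extension does the work of Park's dividing verticalization, and toric $\A^1$-contractions already appear in \cite[Lemma 4.1.5]{Park}.
The projective cone is the usual device behind the contraction principle for $\G_m$-actions.
Other sources are indicated where they are used.
The isomorphism $j_\sharp\simeq f_*j'_\sharp$ for general $X$ is also an instance of the support property \cite[Theorem 1.2.1]{logshriek}, whose proof assumes the two axioms mentioned above.
No result of \cite{Park} or of these sequels enters our proofs.

\subsection*{Notation and conventions}
Log structures are Zariski, and fiber products of log schemes are fs.
We follow \cite{Ogu} for log geometry.
Monoids are additive, and $a\leq b$ means that $b-a$ lies in the monoid.
Sheaves are not assumed hypercomplete.

\medskip

\begin{tabular}{l|l}
$\Sch$, $\lSch$ & separated noetherian schemes, resp.\ fs log schemes,\\
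& of finite dimension\\
$\Sm/S$, $\lSm/S$ & their smooth, resp.\ log smooth, objects over $S$\\
$\ul{Y}$ & the underlying scheme of $Y$\\
$Y^\circ$, $\partial Y$ & the open locus of trivial log structure, and its\\
& reduced strict closed complement\\
$\A_Q$, $\T_\Sigma$ & the log schemes over $\Z$ of a monoid $Q$ and a fan $\Sigma$\\
$h_Y$ & the presheaf represented by $Y$\\
$\Hom$, $\hom$ & mapping space and mapping spectrum\\
$\DLambda$ & the derived $\infty$-category of a commutative ring $\Lambda$
\end{tabular}

\section{Review of \texorpdfstring{$\SH$}{SH}}

The log geometry that we need is collected in \S \ref{charts} and \S \ref{vertical}.
We recall the definition of $\SH$ in \S \ref{categories}, and we relate it to underlying schemes in \S \ref{restriction}.

\subsection{Topologies and charts}
\label{charts}

Let $\tau$ be the strict Nisnevich, strict \'etale, or Kummer \'etale topology, written $\sNis$, $\setale$, and $\ketale$.
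In the first case put $\stau:=\sNis$, and otherwise put $\stau:=\setale$.
The corresponding topology on schemes is $\ul{\tau}$.
A \emph{dividing cover} is a surjective proper log \'etale monomorphism.
The topology $\dtau$ is generated by $\tau$ and the dividing covers.
For $\tau=\ketale$, it is the log \'etale topology \cite[Proposition 3.9]{Nak}.

An fs monoid $Q$ is \emph{toric} if $Q^\gp$ is torsion free.

\begin{df}
Let $Y$ be an fs log scheme over $\Z[1/n,\zeta_n]$ with $n\geq 3$.
A \emph{root cover} of $Y$ is the pullback of $[n]\colon\A_Q\to\A_Q$ along a morphism $Y\to\A_Q$ with $Q$ toric.
The \emph{basic covers} are the $\stau$-covers, the dividing covers, and, if $\tau=\ketale$, the root covers.
\end{df}

We use two standard facts about $Y\in\lSch$ with a toric chart $Q$.
\begin{enumerate}
\item[(C1)]
Every subdivision $\Sigma$ of the dual cone of $Q$ gives a dividing cover $Y\times_{\A_Q}\T_\Sigma\to Y$, and every dividing cover of $Y$ is refined by one of these.
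See \cite[\S A.11, in particular Proposition A.11.5]{logDM}.
\item[(C2)]
Every Kummer \'etale cover of $Y$ is refined by a composite of a strict \'etale cover, root covers formed with the chart $Q$, and strict \'etale covers; compare \cite[Lemma 4.1]{MW}.
Indeed, a Kummer \'etale morphism is open.
Near a point $y'$ above $y$, it becomes strict after pullback along $[n]$ once $n$ kills $\ol{\cM}{}_{y'}^\gp/\ol{\cM}{}_y^\gp$, and the order of this group is invertible at $y$.
\end{enumerate}
By (C1), a dividing cover of $Y$ is an isomorphism over $Y^\circ$.
The basic covers are stable under pullback, and they generate $\dtau$ by (C2).
Hence a presheaf is a $\dtau$-sheaf if and only if it has \v{C}ech descent for basic covers \cite[Corollary C.2]{Hoy}.

A chart $P\to Q$ of a morphism $Y\to S$ is \emph{split} if it is an inclusion of toric monoids and $Q^\gp/P^\gp$ is torsion free.
We allow $P$ to be a chart on an open subscheme of $S$ containing the image of $Y$, and then tacitly shrink $S$.
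Part (1) of the next lemma is a variant of \cite[Lemma 3.1.6]{Park}.
Part (2) is a chart form of Olsson's criterion for log smoothness \cite{Ols}.

\begin{lem}
\label{split}
Let $Y\to S$ be a morphism in $\lSch$.
\begin{enumerate}
\item[\textup{(1)}]
It has a split chart Zariski locally on $Y$.
\item[\textup{(2)}]
Suppose that it is log smooth and has a split chart $P\subset Q$.
Then there is a strict smooth $S$-morphism $Y\times T\to S\times_{\A_P}\A_Q$, where $T$ is the torus $\Spec\Z[Q^\gp/P^\gp]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $y$ lie over $s$.
Choose charts $P\simeq\ol{\cM}_{S,s}$ and $Q_0\simeq\ol{\cM}_{Y,y}$ near these points \cite[Proposition II.2.3.7]{Ogu}, and let $\theta\colon P\to Q_0$ be the induced map.
Near $y$, the two resulting maps $P\to\cM_Y$ differ by a homomorphism $P^\gp\to\cO_Y^*$.
Use it to make $Q:=Q_0\oplus P^\gp$ a chart of $Y$, and embed $P$ by $p\mapsto(\theta(p),p)$.

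(2) Put $W:=S\times_{\A_P}\A_Q$.
The map
\[
Q\oplus_PQ\to Q\oplus Q^\gp/P^\gp,\quad (a,b)\mapsto(a+b,\bar b)
\]
is an isomorphism on groups, so it induces a log \'etale morphism $Y\times T\to Y\times_SW$.
The projection $Y\times_SW\to W$ is log smooth.
The composite is strict, since it changes the chart $Q$ only by units.
Hence it is strict smooth.
\end{proof}

\subsection{Vertical loci}
\label{vertical}

\begin{df}
Let $Y\to S$ be a morphism in $\lSch$.
A point $y$ above $s$ is \emph{vertical} if every element of $\cM_{Y,y}$ is $\leq$ the image of an element of $\cM_{S,s}$.
We write $Y^v$ for the set of vertical points; it is $Y-\partial_SY$ in the notation of \cite{Park}.
We call $Y$ \emph{vertical} if $Y^v=Y$.
The vertical objects form a full subcategory $\vSm/S$ of $\lSm/S$.
\end{df}

Vertical morphisms are closed under composition, and for $Y\to X\to S$, a point vertical over $S$ is vertical over $X$.
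Log \'etale morphisms are vertical.
Indeed, the cokernel of $\ol{\cM}{}_s^\gp\to\ol{\cM}{}_y^\gp$ is then finite, so each $q\in\ol{\cM}_y$ satisfies $nq+p'=p$ for some $n>0$ and $p,p'$ coming from $\ol{\cM}_s$.

\begin{lem}
\label{facets}
If $Y\to S$ has an fs chart $P\to Q$, then $Y-Y^v$ is the union of the closed subsets
\[
D_F:=\{y:\text{all elements of $Q-F$ vanish at $y$}\},
\]
where $F$ runs over the facets of $Q$ containing the image of $P$.
In general, $Y^v$ is open, and its formation commutes with every base change $S'\to S$.
\end{lem}
\begin{proof}
Let $G_y\subset Q$ be the face of elements invertible at $y$.
Then $y$ is not vertical if and only if $G_y$ and the image of $P$ lie in a common proper face, or equivalently in a common facet.
This proves the first claim and the openness.

The same condition says that some nonzero $\rho\colon Q\to\N$ kills $P$ and $G_y$.
Let $P\to P'$ be a chart of $S'\to S$, let $Q'$ be the fs pushout, and let $y'\in Y\times_SS'$ lie over $y$.
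The maps $\rho$ killing $P$ correspond to the maps $\rho'\colon Q'\to\N$ killing $P'$.
Every element of $G_{y'}$ has a positive multiple $q+p'$ with $q\in G_y$ and $p'\in P'$.
Hence $\rho$ kills $G_y$ if and only if $\rho'$ kills $G_{y'}$.
\end{proof}

\subsection{Local presheaves}
\label{categories}

Let $\cV$ be one of $\Spc$, $\Spc_*$, $\Spt$, and $\DLambda$, the first three being spaces, pointed spaces, and spectra.
We evaluate a $\cV$-valued presheaf $\cF$ on a presheaf of spaces $K$ by $\cF(K):=\lim_{h_Y\to K}\cF(Y)$.

\begin{df}[{\cite[Definition 2.5.5]{Park}}]
A $\cV$-valued presheaf $\cF$ on $\lSm/S$ is \emph{local} if it is a $\dtau$-sheaf and the maps $\cF(Y)\to\cF(Y\times\A^1)$ and $\cF(Y)\to\cF(Y^v)$ are isomorphisms for all $Y$.
Let $\sT^\eff(S)$ be the $\infty$-category of local presheaves.
For stable $\cV$, put
\[
\Omega\cF:=\fib\big(\cF(-\times\G_m)\xrightarrow{1^*}\cF\big),
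\quad
\sT(S):=\lim\big(\cdots\xrightarrow{\Omega}\sT^\eff(S)\xrightarrow{\Omega}\sT^\eff(S)\big).
\]
An object of $\sT(S)$ is a sequence $(\cF_m)$ of local presheaves with $\cF_m\simeq\Omega\cF_{m+1}$.
\end{df}

Depending on $\cV$, the category $\sT^\eff$ is Park's $\mathrm{H}_\tau$, $\mathrm{H}_{*,\tau}$, $\SH_\tau^\eff$, or $\DA_\tau^\eff(-,\Lambda)$, and $\sT$ is $\SH_\tau$ or $\DA_\tau(-,\Lambda)$.
The subscript $\sNis$ is omitted.
The motive $M(Y)\in\sT(S)$ corepresents $\cF\mapsto\cF_0(Y)$.

For $f\colon S'\to S$, the formula $f_*\cF(Y):=\cF(Y\times_SS')$ preserves local presheaves by Lemma \ref{facets}, and $f_*$ has a left adjoint $f^*$.
If $f$ is log smooth, then restriction to $\lSm/S'$ preserves local presheaves, since the vertical locus over $S'$ contains the one over $S$.
In this case $f^*$ is the restriction, and it has a left adjoint $f_\sharp$.
Direct images and restrictions act termwise on $\sT$.

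\begin{const}
\label{kan}
Let $\iota^*$ denote restriction of presheaves from $\lSm/S$ to $\vSm/S$.
For a presheaf $\cF$ on $\vSm/S$, let $\cF^\dagger$ be its right Kan extension to $\lSm/S$:
\[
\cF^\dagger(Y):=\cF(\iota^*h_Y)=\lim_{V\to Y,\ V\in\vSm/S}\cF(V).
\]
For a presheaf $\cF$ on $\lSm/S$, we abbreviate $(\iota^*\cF)^\dagger$ to $\cF^\dagger$.
The unit $\cF\to\cF^\dagger$ is an isomorphism on vertical objects.
\end{const}

\begin{lem}
\label{kansheaf}
The functor $(-)^\dagger$ preserves $\A^1$-invariance and commutes with $\Omega$.
If $\cF$ has descent for basic covers of vertical objects, then $\cF^\dagger$ is a $\dtau$-sheaf.
\end{lem}
\begin{proof}
For $N=\A^1$ or $\G_m$, the presheaf $\iota^*h_{Y\times N}$ is the colimit of $h_{V\times N}$ over vertical $V\to Y$.
This gives the first claim.

Let $K\subset h_Y$ be the sieve of a basic cover.
Then $\iota^*K\to\iota^*h_Y$ is the colimit of its pullbacks along vertical $V\to Y$.
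Each pullback is the sieve of a basic cover of $V$, whose \v{C}ech nerve is log \'etale over $V$ and hence vertical.
Thus $\cF$ inverts these pullbacks, and $\cF^\dagger(Y)\simeq\cF(\iota^*K)=\cF^\dagger(K)$.
\end{proof}

\begin{prop}
\label{trivial}
For $S\in\Sch$, restriction to $\Sm/S$ identifies $\sT^\eff(S)$ with the $\infty$-category of $\A^1$-invariant $\ul{\tau}$-sheaves on $\Sm/S$, and $\sT(S)$ with its $\G_m$-stabilization.
\end{prop}
\begin{proof}
Here $\vSm/S=\Sm/S$, and every morphism from a scheme to $Y$ factors through $Y^\circ=Y^v$.
Hence $\cF^\dagger(Y)=\cF(Y^v)$.
Basic covers of schemes are $\ul{\tau}$-covers, so Lemma \ref{kansheaf} shows that $(-)^\dagger$ is an inverse of the restriction, compatible with $\Omega$.
\end{proof}

These equivalences commute with $f_*$ and therefore with $f^*$.
We use them without comment.

\subsection{Restriction to underlying schemes}
\label{restriction}

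For $Y\in\lSm/S$ and a presheaf $\cF$ on $\lSm/S$, define a presheaf on $\Sm/\ul{Y}$ by
\[
r_Y\cF(N):=\cF(N\times_{\ul{Y}}Y).
\]

\begin{lem}
\label{detect}
A morphism $\alpha$ of presheaves on $\lSm/S$ is an $(\stau\cup\A^1)$-local equivalence if and only if $r_Y\alpha$ is a $(\ul{\tau}\cup\A^1)$-local equivalence for every $Y$.
\end{lem}
\begin{proof}
The functor $r_Y$ preserves colimits and commutes with $-\times\A^1$.
The $\stau$-covers of $N\times_{\ul{Y}}Y$ are exactly the pullbacks of the $\ul{\tau}$-covers of $N$.
Hence $r_Y$ sends the inclusion of a covering sieve to a locally surjective monomorphism.
It follows that $r_Y$ preserves local equivalences.
It also preserves $\A^1$-invariant sheaves, so it commutes with the localization functors.
Finally, the functors $r_Y$ are jointly conservative.
\end{proof}

\begin{const}
\label{naive}
Let $\cV$ be stable.
Define $\sC(S)$ in the same way as $\sT(S)$, using all $\A^1$-invariant $\stau$-sheaves.
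It contains $\sT(S)$ as a full subcategory.
Since $r_Y$ commutes with $\Omega$, it acts termwise as a functor $r_Y\colon\sC(S)\to\sT(\ul{Y})$.

On $\A^1$-invariant sheaves, $r_Y$ preserves colimits and commutes with $\G_m$-suspension by Lemma \ref{detect}.
The mate of this commutation is the isomorphism $r_Y\Omega\simeq\Omega r_Y$.
Hence the termwise functor preserves colimits and commutes with the left adjoints $\Sigma^{\infty-m}$ of the functors $\cF\mapsto\cF_m$; see \cite[Corollary 4.7.4.18]{HA}.
Let $\pi^*\colon\sT(\ul{S})\to\sC(S)$ be the left adjoint of $r_S$.
\end{const}

For $\cE\in\sT(\ul{S})$ and a scheme or log scheme $Y$ over $\ul{S}$, we write $\cE_Y\in\sT(\ul{Y})$ for the pullback of $\cE$ to the \emph{underlying scheme} of $Y$.

\begin{lem}
\label{pullback}
For $\cE\in\sT(\ul{S})$ and $Y\in\lSm/S$, we have $\cE_Y\simeq r_Y\pi^*\cE$.
In particular, the underlying spectrum of $(\pi^*\cE)_m(Y)$ is $\hom_{\sT(\ul{Y})}(\unit,\Sigma_{\G_m}^m\cE_Y)$, compatibly with pullback in $Y$.
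\end{lem}
\begin{proof}
A morphism $g\colon Y'\to Y$ gives a map $\ul{g}^*r_Y\to r_{Y'}$, compatibly with composition.
Together with the unit $\cE\to r_S\pi^*\cE$, these give compatible maps $\cE_Y\to r_Y\pi^*\cE$.
Both sides preserve colimits in $\cE$ and commute with $\Sigma^{\infty-m}$.
It therefore suffices to consider $h_N$ for $N\in\Sm/\ul{S}$, where the map is the identification $h_{N\times_{\ul{S}}\ul{Y}}=r_Yh_{N\times_{\ul{S}}S}$.
\end{proof}

\section{Localization property}

We transport the gluing theorem from schemes to log schemes in \S \ref{weil}.
In \S \ref{locproof}, we use it to invert $i_*$.
In this section, $i\colon Z\to S$ is a strict closed immersion in $\lSch$ with open complement $j\colon U\to S$, and subscripts $Z$ and $U$ denote base change.

\subsection{Weil restriction}
\label{weil}

For $S\in\Sch$, the gluing theorem \cite[\S 3, Theorem 2.21]{MV} says that
\begin{equation}
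\label{MVmap}
h_R\amalg_{h_{R_U}}h_U\to i_*h_{R_Z}
\end{equation}
is a $(\Nis\cup\A^1)$-local equivalence of presheaves on $\Sm/S$ for every smooth $S$-scheme $R$.
Here $R$ need not be separated or quasi-compact.
Indeed, that theorem applies to every sheaf, and $i_*$ need not be derived \cite[\S 3, Propositions 1.27, 2.12]{MV}.
The derived pullback of $h_R$ is $h_{R_Z}$ by descent along an affine open cover of $R$.

Representability results of the following kind are well known, see \cite{Ols} and \cite[\S 2]{Wise}.
For Zariski log structures the proof is short.

\begin{lem}
\label{sections}
For $X\in\lSm/S$, the functor $R_{X/S}(N):=\Hom_S(N\times_{\ul{S}}S,X)$ on $\ul{S}$-schemes is represented by a smooth $\ul{S}$-scheme.
\end{lem}
\begin{proof}
The infinitesimal lifting property of $R_{X/S}$ follows from that of $X\to S$.
So we only need a representing scheme locally of finite type.
Open covers of $S$ and $X$ give open covers of the Zariski sheaf $R_{X/S}$, so we may assume that there is an fs chart $P\to Q$.

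Give every $\ul{S}$-scheme $N$ the log structure pulled back from $S$, and put $\mathsf{M}(N):=\Gamma(N,\cM_N)$.
For $p\in P$, multiplying $p$ by units defines a monomorphism $\G_m\times\ul{S}\to\mathsf{M}$.
A section $m$ lies in its image exactly when $m$ and $p$ agree in $\ol{\cM}_N$.
This is an open condition, because $\ol{\cM}_N$ is the inverse image of $\ol{\cM}_S$.
These open subfunctors cover $\mathsf{M}$, so $\mathsf{M}$ is a scheme locally of finite type over $\ul{S}$.

An element of $R_{X/S}(N)$ is an $\ul{S}$-morphism $N\to\ul{X}$ with a homomorphism $Q\to\mathsf{M}(N)$ that extends $P\to\mathsf{M}(N)$ and lifts $Q\to\cO(\ul{X})\to\cO(N)$.
As $P$ and $Q$ are finitely presented, $R_{X/S}$ is a finite limit of copies of $\ul{X}$, $\mathsf{M}$, and $\A^1\times\ul{S}$ over $\ul{S}$.
\end{proof}

\begin{prop}
\label{logMV}
For $X\in\lSm/S$, the morphism $h_X\amalg_{h_{X_U}}h_U\to i_*h_{X_Z}$ of presheaves on $\lSm/S$ is an $(\sNis\cup\A^1)$-local equivalence.
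\end{prop}
\begin{proof}
For $Y\in\lSm/S$, its image under $r_Y$ is \eqref{MVmap} for the closed immersion $\ul{Y_Z}\to\ul{Y}$ and the smooth $\ul{Y}$-scheme $R_{X\times_SY/Y}$.
Apply Lemma \ref{detect}.
\end{proof}

\subsection{Proof of the localization property}
\label{locproof}

Recall from \cite[Proposition 18.1.1]{EGA} that a smooth or \'etale scheme over a closed subscheme lifts, Zariski locally on the source, to a smooth or \'etale scheme over the ambient scheme.
Step (I) below is the familiar cocontinuity argument for closed immersions; compare \cite{Khan}.

\begin{thm}
\label{loc}
The functor $i_*\colon\sT^\eff(Z)\to\sT^\eff(S)$ is fully faithful.
Its essential image consists of the objects $\cF$ such that $j^*\cF$ is final.
The same holds for $\sT$ if $\cV$ is stable.
\end{thm}
\begin{proof}
Since $i_*$ and $j^*$ commute with $\Omega$, it suffices to treat $\sT^\eff$.
A sheaf takes the final value on $\emptyset$, so $j^*i_*\cG$ is final for every $\cG$.

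On presheaves, $i_*$ has the right adjoint $i^!$ given by $i^!\cF(V):=\cF(i_*h_V)$.
Suppose that $\cF$ is local and $j^*\cF$ is final.
Proposition \ref{logMV} gives
\begin{equation}
\label{counit}
i^!\cF(Y_Z)\simeq\cF(Y)\times_{\cF(Y_U)}\cF(U)\simeq\cF(Y)
\end{equation}
for $Y\in\lSm/S$.
That is, the counit $i_*i^!\cF\to\cF$ is an isomorphism.
It remains to show that $i^!\cF$ is local and that $i_*$ is conservative on local presheaves.

(I) \emph{Descent.}
Call a sieve $K$ on $V\in\lSm/Z$ \emph{good} if for every $Y\in\lSm/S$ and every $Z$-morphism $Y_Z\to V$, there is a $\dtau$-cover $\{Y_a\to Y\}$ such that each $(Y_a)_Z$ is empty or maps to $V$ through $K$.
Directly from this definition, the good sieves form a topology.

We claim that basic covers generate good sieves.
We may assume that $V=Y_Z$ and that $Y$ has a toric chart $Q$.
An $\stau$-cover of $Y_Z$ lifts locally on its source, and the lifts together with $Y_U$ cover $Y$.
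By (C1) and (C2), the other cases reduce to the pullbacks of $\T_\Sigma\to\A_Q$ and of $[n]$ along the chart.
These lift to $Y$ and to $Y[1/n]$ by the same formulas, and we again add $Y_U$.

Hence every $\dtau$-covering sieve $K\subset h_V$ is good.
If $K$ is nonempty, this says that the monomorphism $i_*K\to i_*h_V$ is $\dtau$-locally surjective.
Thus $i^!\cF(V)\simeq\cF(i_*K)=i^!\cF(K)$.
The empty sieve covers only $\emptyset$, and $i^!\cF(\emptyset)=\cF(U)$ is final.
So $i^!\cF$ is a $\dtau$-sheaf.

(II) \emph{Reduction to liftable objects.}
Call $V\in\lSm/Z$ \emph{liftable} if $V\simeq Y_Z$ for some $Y\in\lSm/S$.
Let $\alpha$ be a morphism of Zariski sheaves on the subcategory of strict morphisms in $\lSm/Z$.
We claim that $\alpha$ is an isomorphism if it is so on liftable objects.

Open subschemes of liftable objects are liftable, so $\alpha$ is an isomorphism on every object with a liftable open cover.
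For general $V$, we may assume that $V\to S$ has a split chart $P\subset Q$.
By Lemma \ref{split}(2), $V\times T$ is strict smooth over the closed subscheme $Z\times_{\A_P}\A_Q$ of $S\times_{\A_P}\A_Q\in\lSm/S$.
Hence $V\times T$ has a liftable open cover.
The claim follows since $V$ is a retract of $V\times T$ through strict morphisms.

In particular, $i_*$ is conservative on Zariski sheaves.
By \eqref{counit} and Lemma \ref{facets}, the maps $i^!\cF(V)\to i^!\cF(V\times\A^1)$ and $i^!\cF(V)\to i^!\cF(V^v)$ are isomorphisms for liftable $V$.
By the claim they are isomorphisms for all $V$, so $i^!\cF$ is local.
\end{proof}

\begin{cor}
\label{gluing}
For $\cF$ in $\sT^\eff(S)$ or $\sT(S)$, we have $\cF\amalg_{j_\sharp j^*\cF}j_\sharp(*)\simeq i_*i^*\cF$.
If $\cV$ is pointed, then $j_\sharp j^*\cF\to\cF\to i_*i^*\cF$ is a cofiber sequence.
\end{cor}
\begin{proof}
Let $\cF'$ be the pushout.
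Then $j^*\cF'$ is final, since $j^*$ preserves colimits and $j^*j_\sharp\simeq\mathrm{id}$.
Moreover $\Hom(\cF',\cG)\simeq\Hom(\cF,\cG)$ whenever $j^*\cG$ is final.
By Theorem \ref{loc}, the unit $\cF\to i_*i^*\cF$ has the same universal property.
\end{proof}

\section{Cohomology of boundaries}

In this section $\cV$ is $\Spt$ or $\DLambda$.
We fix $X\in\lSch$ with the morphisms
\[
X^\circ\xrightarrow{j'}X\xrightarrow{f}\ul{X},\quad j:=fj'.
\]
We also fix $\cF\in\sT(X^\circ)$, and we put $\cE:=j_\sharp\cF$ and $\cJ:=j_\sharp\unit$ in $\sT(\ul{X})$.
Our aim is the formula
\[
j'_\sharp\cF\simeq(\pi^*\cE)^\dagger.
\]
The geometry needed to see that the right side is local is in \S \ref{key}.
We compute $(-)^\dagger$ in \S \ref{exhaustion}, and we combine the two in \S \ref{computation}.

\subsection{Key comparison}
\label{key}

Only motives over schemes occur in this subsection.
On $\Sch$, the categories $\sT$ satisfy smooth base change, the smooth projection formula, $\A^1$-invariance, stability, and localization.
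By the theorem of Ayoub and Cisinski--D\'eglise \cite{Ayo}, \cite[Theorem 2.4.50, Remark 2.4.47]{CD}, they therefore satisfy the \emph{proper projection formula}: for proper $g$, the map
\[
g_*\cG\otimes\cG'\to g_*(\cG\otimes g^*\cG')
\]
is an isomorphism.

\begin{const}
A \emph{pair} $(V,N)$ is an open immersion $c\colon V\to N$ of separated $\ul{X}$-schemes of finite type.
We set
\[
\cK(V,N):=c_*\cE_V\otimes\cJ_N\in\sT(N).
\]
This is the usual mixed extension computing relative cohomology: a direct image over $X^\circ$, followed by extension by zero.
A morphism of pairs $g\colon(V',N')\to(V,N)$ induces
\begin{equation}
\label{pairmap}
\cK(V,N)\to g_*c'_*\cE_{V'}\otimes\cJ_N\to g_*\cK(V',N'),
\end{equation}
compatibly with composition.
It has the following properties.
\begin{enumerate}
\item[(a)]
If $g$ is proper, and $V'\to V$ is an isomorphism or a trivial $\A^1$-bundle, then \eqref{pairmap} is an isomorphism.
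Use $\A^1$-invariance for the first arrow and the proper projection formula for the second.
\item[(b)]
If $g$ is smooth and $V'=g^{-1}(V)$, then $g^*\cK(V,N)\simeq\cK(V',N')$ by smooth base change.
In particular, \eqref{pairmap} is an isomorphism for the projection from $(V\times\A^1,N\times\A^1)$.
\end{enumerate}
The pair $(Y^\circ,\ul{Y})$ is functorial in $Y\in\lSm/X$.
We put
\[
\cK(Y):=\cK(Y^\circ,\ul{Y}),
\quad
\Psi(Y):=\hom_{\sT(\ul{Y})}(\unit,\cK(Y)).
\]
We need $\Psi$ only as a functor from $(\lSm/X)^\op$ to the homotopy category of spectra.
\end{const}

\begin{lem}
\label{cone}
Assume that $X$ is affine with a toric chart $P$.
Let $P\subset Q$ be a split chart for $W:=X\times_{\A_P}\A_Q$, and let $F$ be a facet of $Q$ containing $P$.
Then $\cK(W)\simeq w_*w^*\cK(W)$, where $w$ is the open complement of $D_F$ in $\ul{W}$.
\end{lem}
\begin{proof}
The surjection $Q\to\N$ with kernel $F$ grades the coordinate ring $A$ of $\ul{W}$.
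Put $D:=\Spec A_0$.
Then $D_F$ is the image of the zero section $D\to\ul{W}$.
Form the projective cone, with $z$ of degree $1$:
\[
\ol{W}:=\Proj A[z],
\quad
H:=\{z=0\}=\Proj A,
\quad
W':=\ol{W}-D_F.
\]
Both $\ol{W}$ and $H$ are proper over $D$, and $\ol{W}-H=\ul{W}$.

Let $D^\circ\subset D$ be the locus where $F$ is invertible.
Since $Q+F^\gp\simeq F^\gp\oplus\N$, the part of $\ol{W}$ over $D^\circ$ is $D^\circ\times\P^1$.
There $D_F$ and $H$ are the sections $0$ and $\infty$, and $W^\circ=D^\circ\times\G_m$.
Put $V:=D^\circ\times(\P^1-\{0\})$.
Then $\cK(V,\ol{W})$ restricts to $\cK(W)$ on $\ul{W}$.

Consider the morphisms of pairs
\[
(D^\circ,H)\xrightarrow{\alpha}(V,W')\xrightarrow{\beta}(V,\ol{W})\xrightarrow{\gamma}(D^\circ,D),
\]
and the functor sending a pair over $D$ to the direct image of $\cK$ in the homotopy category of $\sT(D)$.
By (a), this functor inverts $\gamma$ and $\gamma\beta\alpha$.
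The scheme $W'$ is the union of the open sets $\{a\neq 0\}$ for homogeneous $a\in A$ of positive degree.
Hence $z\mapsto\lambda z$ for $\lambda\in\A^1$ defines a deformation retraction of $W'$ onto $H$.
It is a homotopy over $D$, so it preserves $V$.
By (b), the functor inverts $\alpha$.
It therefore inverts $\beta$.

The fiber of $\cK(V,\ol{W})\to\beta_*\cK(V,W')$ vanishes on $W'$.
By localization it is $s_*\cG$ for some $\cG\in\sT(D)$, where $s\colon D\to\ol{W}$ is the zero section.
We have just shown that $\cG\simeq\gamma_*s_*\cG$ is zero.
Restrict to $\ul{W}$ to finish.
\end{proof}

\begin{prop}
\label{comparison}
The functor $\Psi$ inverts dividing covers and the inclusions $Y^v\to Y$.
On $\vSm/X$, it is naturally isomorphic to $Y\mapsto\hom_{\sT(\ul{Y})}(\unit,\cE_Y)$.
\end{prop}
\begin{proof}
A dividing cover $Y'\to Y$ is proper and satisfies $Y'^\circ\simeq Y^\circ$, so (a) applies.

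For the inclusion $v\colon\ul{Y^v}\to\ul{Y}$, we show that $\cK(Y)\to v_*v^*\cK(Y)$ is an isomorphism.
By (b) and smooth base change, this morphism is compatible with strict smooth pullback in $Y$.
So we may assume that $X$ is affine and that $Y\to X$ has a split chart $P\subset Q$.
Pullback along $\ul{Y}\times T\to\ul{Y}$ is conservative, because this projection has a section.
By Lemma \ref{split}(2), we may thus assume $Y=X\times_{\A_P}\A_Q$.
Then $Y^v$ is the complement of finitely many $D_F$ by Lemma \ref{facets}.
The conclusion of Lemma \ref{cone} persists on open subschemes, so we can remove these one at a time.

If $Y$ is vertical, then $c\colon Y^\circ\to\ul{Y}$ is the pullback of $j$.
Hence $-\otimes\cJ_Y\simeq c_\sharp c^*$, and $\cE_Y$ lies in the image of $c_\sharp$.
So the natural maps $\cE_Y\leftarrow\cE_Y\otimes\cJ_Y\to\cK(Y)$ are isomorphisms.
\end{proof}

\subsection{Vertical exhaustion}
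\label{exhaustion}

The following lemma is the logarithmic form of exhausting a punctured disc by annuli.

\begin{lem}
\label{annuli}
Let $Y\in\lSm/X$ have a split chart.
Then there is an increasing sequence of monomorphisms $Y_n\to Y$ in $\lSm/X$, indexed by the large integers, with the following properties.
\begin{enumerate}
\item[\textup{(1)}]
Each $Y_n$ is the vertical locus of a dividing cover of $Y$.
\item[\textup{(2)}]
Every $X$-morphism $V\to Y$ with $V\in\vSm/X$ factors through some $Y_n$.
\end{enumerate}
Consequently, $\cG^\dagger(Y)\simeq\lim_n\cG(Y_n)$ for every presheaf $\cG$.
\end{lem}
\begin{proof}
Let $P\subset Q$ be the chart.
Let $p\in P$ and $q\in Q$ be the sums of finite generating sets.
We view them as linear functions on the dual cone $\sigma\subset\Hom(Q^\gp,\R)$, where $q>0$ away from the origin.
Let $\Sigma_n$ be the subdivision of $\sigma$ formed by the faces of
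\[
\sigma_n:=\sigma\cap\{q\leq np\}
\quad\text{and}\quad
\sigma\cap\{q\geq np\}.
\]
Let $Y_n$ be the open subscheme of $Y\times_{\A_Q}\T_{\Sigma_n}$ defined by $\sigma_n$.
It represents the subfunctor of $Y$ on which $q\leq np$ holds in the log structure.
These subfunctors increase with $n$.

(1) By Lemma \ref{facets}, a point above the orbit of a cone $\delta\in\Sigma_n$ is vertical if and only if $p>0$ on every ray of $\delta$.
This holds when $\delta\subset\sigma_n$.
For the converse, take $n$ so large that $\sigma_n$ contains all rays of $\sigma$ on which $p>0$.
Every ray of $\Sigma_n$ is a ray of $\sigma$ or lies in $\{q=np\}$.
Hence $\sigma_n$ contains all rays of $\Sigma_n$ on which $p>0$, as required.

(2) At each point of $V$, verticality bounds $q$ by an element of $P$, and so by a multiple of $p$.
This inequality holds in a neighborhood, and $V$ is quasi-compact.

The last claim holds because $\iota^*h_Y$ is the increasing union of the $h_{Y_n}$.
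\end{proof}

\begin{prop}
\label{determined}
Let $\cG$ be a local presheaf on $\lSm/X$.
Then $\cG\simeq\cG^\dagger$.
Hence $\Hom(-,\cG)$ inverts every morphism of presheaves that is an isomorphism on $\vSm/X$.
\end{prop}
\begin{proof}
Both $\cG$ and $\cG^\dagger$ are sheaves by Lemma \ref{kansheaf}, so we may compare them on objects $Y$ with a split chart.
There $\cG(Y)\simeq\cG(Y_n)$ by Lemma \ref{annuli}(1), and we pass to the limit.
The second claim follows from $\Hom(-,\cG^\dagger)\simeq\Hom(\iota^*(-),\iota^*\cG)$.
\end{proof}

\subsection{The main computation}
\label{computation}

From here on, we assume that $\cV=\DLambda$ if $\tau=\ketale$.
We put $\Phi:=\pi^*\cE\in\sC(X)$.

The next lemma is needed only for the Kummer \'etale topology.
Its proof is a nilpotence argument of the kind used in \cite[\S 3]{Mat}.

\begin{lem}
\label{kummer}
If $\tau=\ketale$, then every $\Phi_m$ has descent for root covers $Y'\to Y$ with $Y\in\vSm/X$.
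\end{lem}
\begin{proof}
Let $Y'_\bullet$ be the \v{C}ech nerve, with $Y'_{-1}:=Y$.
The morphisms $g_k\colon\ul{Y'_k}\to\ul{Y}$ are finite.
The formula $\cG^k(N):=\Phi(N\times_{\ul{Y}}Y'_k)$ defines an augmented cosimplicial object of $\sT(\ul{Y})$.
It suffices to show that the tower $\fib(\cG^{-1}\to\Tot_k\cG^\bullet)$ is pro-zero.

Lemma \ref{pullback} and the proper projection formula give $\cG^k\simeq g_{k*}g_k^*\cE_Y\simeq\cE_Y\otimes g_{k*}\unit$.
As $Y$ is vertical, this implies $c_\sharp c^*\cG^\bullet\simeq\cG^\bullet$ for $c\colon Y^\circ\to\ul{Y}$.
Over $Y^\circ$, the cover is pulled back from the finite Galois cover $[n]$ of the torus $T:=\Spec\Z[1/n,\zeta_n][Q^\gp]$.
Let $T_\bullet$ be the \v{C}ech nerve of $[n]$.
Let $C_k$ be the cofiber of the map from the $k$-skeleton of $\Z[T_\bullet]$ to $\Z$, a bounded complex of \'etale sheaves on $T$.
Our tower is then
\[
c_\sharp\ul{\Hom}(M(C_k),c^*\cG^{-1}),
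\]
where $M(C_k)$ is the image of $C_k$ in $\sT(Y^\circ)$.
So it suffices to show that $C_k\to C_{k+e}$ is zero for large $e$.

The augmented normalized complex of $\Z[T_\bullet]$ is an exact complex of local systems of finite free abelian groups.
It becomes split exact after pullback along $[n]$.
Hence $C_k\simeq L_k[k+1]$ for such a local system $L_k$.
For $e\geq1$, our map is a class in $H^e(T,L)$, with $L:=\ul{\Hom}(L_k,L_{k+e})$, that vanishes after this pullback.
By the trace, it is killed by the degree $d$ of $[n]$, so it comes from $H^{e-1}(T,L/d)$.
The scheme $T$ is of finite type over $\Z$, and none of its residue fields is orderable since $n\geq3$.
Its cohomological dimension for torsion sheaves is therefore at most $2\dim T+1$ \cite[Exp.~X, Th\'eor\`eme 6.2]{SGA4}.
Any $e>2\dim T+2$ will do.
\end{proof}

\begin{thm}
\label{main}
Assume that $\tau\in\{\sNis,\setale\}$ or $\cV=\DLambda$.
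Let $X\in\lSch$ and $\cF\in\sT(X^\circ)$.
\begin{enumerate}
\item[\textup{(1)}]
The exchange morphism $j_\sharp\cF\to f_*j'_\sharp\cF$ is an isomorphism.
\item[\textup{(2)}]
For every $Y\in\lSm/X$, there is a canonical isomorphism
\[
\hom_{\sT(X)}(M(Y),j'_\sharp\cF)
\simeq
\hom_{\sT(\ul{Y^v})}(\unit,(j_\sharp\cF)_{Y^v}).
\]
\end{enumerate}
\end{thm}
\begin{proof}
We first show that each $\Phi_m^\dagger$ is local.
Replacing $\cF$ by a $\G_m$-suspension, we may assume $m=0$.
By Lemma \ref{pullback} and Proposition \ref{comparison}, $\Phi_0$ and $\Psi$ agree on $\vSm/X$ as functors to the homotopy category of spectra.
In particular, $\Phi_0$ inverts dividing covers of vertical objects, which is descent for these monomorphisms.
It has descent for the other basic covers of vertical objects by construction and Lemma \ref{kummer}.
By Lemma \ref{kansheaf}, $\Phi_0^\dagger$ is an $\A^1$-invariant $\dtau$-sheaf.

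To see that $\Phi_0^\dagger$ inverts $Y^v\to Y$, we may therefore assume that $Y$ has a split chart.
For large $n$, Lemma \ref{annuli} gives $Y^v\to Y_n\to Y$.
By Proposition \ref{comparison}, $\Psi$ inverts the second arrow and the composite.
Thus $\Phi_0(Y_n)\simeq\Phi_0(Y^v)$, and
\begin{equation}
\label{value}
\Phi_0^\dagger(Y)\simeq\lim_n\Phi_0(Y_n)\simeq\Phi_0(Y^v)=\Phi_0^\dagger(Y^v).
\end{equation}

Since $(-)^\dagger$ commutes with $\Omega$, we obtain a morphism $\Phi\to\Phi^\dagger$ in $\sC(X)$ with $\Phi^\dagger\in\sT(X)$.
It is an isomorphism on vertical objects.
For $\cG\in\sT(X)$, Proposition \ref{determined}, applied termwise, gives
\[
\Hom(\Phi^\dagger,\cG)\simeq\Hom(\Phi,\cG)\simeq\Hom(\cE,r_X\cG)=\Hom(\cE,f_*\cG).
\]
Hence $\Phi^\dagger\simeq f^*\cE\simeq j'_\sharp\cF$, where the last step is adjoint to $j^*f_*\simeq j'^*$.

The exchange morphism in (1) is the unit $\cE\to f_*f^*\cE$, which is now the composite $\cE\to r_X\Phi\to r_X\Phi^\dagger$.
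The first arrow is an isomorphism by Lemma \ref{pullback}.
The second is an isomorphism because strict morphisms are vertical.
Part (2) follows from \eqref{value} and Lemma \ref{pullback}.
\end{proof}

\begin{exm}
Take $X=\A_\N\times B$ with $B\in\Sch$, and $\cF=M(C)(-d)$ for an open subscheme $C$ of $\G_m\times B$.
By adjunction, part (2) becomes
\[
\hom_{\sT(Y)}(\unit(d),M(Y\times_XC))
\simeq
\hom_{\sT(\ul{Y^v})}(\unit(d),M(Y^v\times_XC)).
\]
This is \cite[Theorem 4.3.5]{Park}, without the restriction $C=\G_m\times B$ imposed there for $\tau=\sNis$.
Part (1), for $X$ log smooth over $B$ and $\cF$ pulled back from $B$, is \cite[Theorem 4.3.8]{Park}.
\end{exm}

The following statement contains \cite[Theorems 4.3.9, 4.3.10]{Park}.

\begin{thm}
\label{square}
Under the assumptions of \textup{Theorem \ref{main}}, let $i\colon\ul{\partial X}\to\ul{X}$ and $g\colon\partial X\to\ul{X}$ be the canonical morphisms.
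For every $\cG\in\sT(\ul{X})$, the square of units
\[
\begin{tikzcd}
\cG\ar[r]\ar[d]&f_*f^*\cG\ar[d]\\
i_*i^*\cG\ar[r]&g_*g^*\cG
\end{tikzcd}
\]
is cartesian.
\end{thm}
\begin{proof}
By Corollary \ref{gluing} for $\ul{X}$ and $X$, the induced map on vertical fibers has the form $j_\sharp j^*\cG\to f_*j'_\sharp j^*\cG$.
It restricts to the identity on $X^\circ$, so by adjunction it is the exchange morphism.
Apply Theorem \ref{main}(1).
\end{proof}

\subsection{Cohomology theories}

Let $B\in\Sch$ and $\E\in\sT(B)$.
For $a\colon Y\to B$ in $\lSch$, put $\E^{p,q}(Y):=\pi_0\hom_{\sT(Y)}(\unit,\Sigma^{p,q}a^*\E)$.

\begin{cor}[{\cite[Corollary 4.4.3]{Park}}]
For $X\in\lSm/B$ and $q\in\Z$, there is a canonical long exact sequence
\begin{align*}
\cdots&\to\E^{p,q}(\ul{X})\to\E^{p,q}(X-\partial X)\oplus\E^{p,q}(\ul{\partial X})\to\E^{p,q}(\partial X)\\
&\to\E^{p+1,q}(\ul{X})\to\cdots.
\end{align*}
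\end{cor}
\begin{proof}
Apply $\hom(\unit,-)$ to the square in Theorem \ref{square} for the pullback of $\Sigma^{0,q}\E$ to $\ul{X}$.
This gives the sequence with $\E^{p,q}(X)$ in place of $\E^{p,q}(X-\partial X)$.
The two groups agree, because $X-\partial X$ is the vertical locus of $X$ over $B$ and the terms of $\Sigma^{p,q}\E$ are local presheaves on $\lSm/B$.
\end{proof}

\begin{rmk}
Log smoothness is used only in the last sentence.
With $\E^{p,q}(X)$ in place of $\E^{p,q}(X-\partial X)$, the sequence is exact for every $X\in\lSch$ over $B$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{SGA4}
{\sc M.~Artin, A.~Grothendieck, and J.-L. Verdier}, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{Ayo}
{\sc J.~Ayoub}, {\em Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).

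\bibitem{logDM}
{\sc F.~Binda, D.~Park, and P.~A. {\O}stv{\ae}r}, {\em Triangulated categories of logarithmic motives over a field}, Ast\'erisque 433 (2022).

\bibitem{logSH}
{\sc F.~Binda, D.~Park, and P.~A. {\O}stv{\ae}r}, {\em Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem{CD}
{\sc D.-C. Cisinski and F.~D\'eglise}, {\em Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{EGA}
{\sc J.~Dieudonn\'e and A.~Grothendieck}, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem{Hoy}
{\sc M.~Hoyois}, {\em A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014), 3603--3658.

\bibitem{Khan}
{\sc A.~A. Khan}, {\em The Morel--Voevodsky localization theorem in spectral algebraic geometry}, Geom. Topol. 23 (2019), 3647--3685.

\bibitem{HA}
{\sc J.~Lurie}, {\em Higher algebra}, 2017.

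\bibitem{Mat}
{\sc A.~Mathew}, {\em The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.

\bibitem{MW}
{\sc S.~Molcho and J.~Wise}, {\em Remarks on logarithmic \'etale sheafification}, arXiv:2311.05172.

\bibitem{MV}
{\sc F.~Morel and V.~Voevodsky}, {\em $\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{Nak}
{\sc C.~Nakayama}, {\em Logarithmic \'etale cohomology, II}, Adv. Math. 314 (2017), 663--725.

\bibitem{Ogu}
{\sc A.~Ogus}, {\em Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

\bibitem{Ols}
{\sc M.~Olsson}, {\em Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 747--791.

\bibitem{Park}
{\sc D.~Park}, {\em $\A^1$-homotopy theory of log schemes}, arXiv:2205.14750, revised version.

\bibitem{logshriek}
{\sc D.~Park}, {\em Log motivic exceptional direct image functors}, arXiv:2403.06692.

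\bibitem{logsix}
{\sc D.~Park}, {\em Motivic six-functor formalism for log schemes}, arXiv:2403.07645.

\bibitem{Wise}
{\sc J.~Wise}, {\em Moduli of morphisms of logarithmic schemes}, Algebra Number Theory 10 (2016), 695--735.

\end{thebibliography}

\end{document}
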